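# A short proof of Donkin's tilting module conjecture for $p\ge 2h-4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendel, Nakano, Pillen and Sobaje proved Donkin's tilting module conjecture, together with three related statements, for $p\ge 2h-4$. We give a short proof of their whole theorem from textbook facts. The new ingredient is an elementary lifting lemma for algebras with a group action and an anti-automorphism. It lets us use the vanishing of $H^2$ where the classical argument needs the vanishing of $H^1$.

## 1. Introduction

Let $G$ be a simple, simply connected algebraic group over an algebraically closed field $k$ of characteristic $p>0$. Fix a maximal torus $T$, with root system $\Phi$, Weyl group $W$, longest element $w_0$ and Coxeter number $h$. Let $\rho$ be the half-sum of the positive roots. Write $X\supset X^+\supset X_r$ for the sets of all weights, dominant weights and $p^r$-restricted weights. All representations are rational and finite-dimensional.

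The simple, Weyl, induced and indecomposable tilting modules of highest weight $\lambda$ are $L(\lambda)$, $\Delta(\lambda)$, $\nabla(\lambda)$ and $T(\lambda)$. Let $G_r$ be the $r$th Frobenius kernel and $\mathrm{St}_r=L((p^r-1)\rho)$. For $\lambda\in X_r$, let $Q_r(\lambda)$ and $\widehat Q_r(\lambda)$ be the injective hulls of $L(\lambda)$ over $G_r$ and $G_rT$.

**Theorem** ([7, Theorem 1.2.1]). *Suppose $p\ge 2h-4$, and let $r\ge1$.*

* **(a)** *For all $\lambda\in X_r$, we have $T(2(p^r-1)\rho+w_0\lambda)\cong\widehat Q_r(\lambda)$ as $G_rT$-modules.*
* **(b)** *For all $\lambda\in X_r$, the $G_r$-module $Q_r(\lambda)$ extends to $G$.*
* **(c)** *For all $\lambda\in X_r$, the module $\mathrm{St}_r\otimes L(\lambda)$ is tilting.*
* **(d)** *For all $\lambda,\mu\in X_1$, the module $\operatorname{Ext}^1_{G_1}(L(\lambda),L(\mu))^{(-1)}$ is tilting and semisimple.*

### Previous results

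Part (a) is Donkin's conjecture [9], and (b) answers a question of Humphreys and Verma. Ballard [2] proved (b) for $p\ge3h-3$. Jantzen [10] proved it for $p\ge2h-2$, and his construction gives (a) in that range. Part (d) was proved for $p\ge 3h-3$ in [1] and for $p\ge2h-2$ in [3]. The bound $2h-4$ was obtained in [4] for (c) and in [7] for the other parts. It is still the best general bound recorded in the September 2026 survey [8]. Part (a) can fail for small primes [5].

The proof of (a) in [7] quotes the known cases $p\ge 2h-2$ and $(G,p)=(SL_3,2)$. For $p=2h-3$ it divides the weights into three classes:

1. Weights above the lowest alcove are handled by results on truncated categories from [6].
2. Weights on its upper wall are handled by a minimal counterexample argument. This uses Sobaje's theorem on Steinberg quotients, Donkin's theorems on restricting tilting and injective modules to Levi subgroups, and a further splitting argument from [6].
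3. Weights inside the alcove are handled by translation functors.

The proof of (d) in [7] uses Jantzen's calculation of $H^1(G_1,\nabla(\lambda))$ and Yehia's calculations for $SL_3$.

### What is new

The theorem is not new, but the proof is. It uses none of the tools just listed, and one argument proves (a) for all weights and all $p\geq 2h-4$.

For $r=1$, let $M$ be the tilting module in (a). We show that every $G$-endomorphism of the $G_1$-socle of $M$ extends to $M$. The obstruction lies in $H^1(G/G_1,J)$, where $J$ is the radical of $\operatorname{End}_{G_1}(M)$. The standard weight estimate kills this group when $p\ge2h-2$, but it is too weak when $p=2h-3$. We make two observations:

* The same estimate kills $H^2$ for all $p\ge2h-4$ (Lemma 3).
* Because $M$ is self-dual and has no self-extensions, the vanishing of $H^2$ is enough (Proposition 2).

### Sources of ideas

Bounding weights by means of the Steinberg module is classical; see [10, 4, 6]. Cohomological obstructions coming from $G_1$-endomorphism algebras appear in [14, 16]. The interplay of self-duality with second cohomology is in the spirit of Mazorchuk and Ovsienko [13]. The reduction of (a) to $r=1$ is standard [6, Proposition 2.2.2], and the implication (a)$\Rightarrow$(c) is due to Kildetoft and Nakano [12]. We include short proofs of both. For (d) we add two weight bounds, as in [3, 7], but replace the harder bound by an elementary one.

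## 2. Standard facts

We use the Lyndon–Hochschild–Serre spectral sequence and the following facts. They hold for every $p$. Section numbers refer to Jantzen's book [11].

**(F1)** We have $\operatorname{Ext}^i_G(\Delta(\xi),\nabla(\sigma))=0$ for $i>0$. A module $Y$ has a good filtration if $\operatorname{Ext}^1_G(\Delta(\xi),Y)=0$ for all $\xi\in X^+$ (II.4.13, II.4.16).

**(F2)** If $L(\gamma)$ lies in the block of the trivial module, then $\gamma+\rho\in W\rho+p\mathbb Z\Phi$ (II.6.17). If $\gamma\in X^+$ is zero or minuscule, or if $\langle\gamma+\rho,\beta^\vee\rangle\le p$ for all roots $\beta$, then $L(\gamma)=\Delta(\gamma)=\nabla(\gamma)$ (II.2.15, II.5.6).

**(F3)** For a $G$-module $Y$, evaluation gives an isomorphism of $G$-modules
$$\bigoplus_{\mu\in X_r}L(\mu)\otimes\operatorname{Hom}_{G_r}(L(\mu),Y)\cong\operatorname{soc}_{G_r}Y .$$
Also $L(\mu)\otimes L(\gamma)^{(r)}\cong L(\mu+p^r\gamma)$ for $\mu\in X_r$ and $\gamma\in X^+$ (II.3.15–17).

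**(F4)** Over $G_r$ and $G_rT$, injective and projective modules coincide. A $G_rT$-module has the same socle over $G_r$ and $G_rT$, and it is injective over one if and only if it is injective over the other. For $\lambda\in X_r$, the module $\widehat Q_r(\lambda)$ restricts to $Q_r(\lambda)$ and has highest weight $2(p^r-1)\rho+w_0\lambda$ (II.9.3–6, II.11.3–6).

**(F5)** The module $\mathrm{St}_r$ is self-dual and $G_r$-injective, and $\mathrm{St}_r\otimes\nabla(\sigma)^{(r)}\cong\nabla((p^r-1)\rho+p^r\sigma)$ (II.3.18–19, II.10.2).

**(F6)** Tensor products and summands of tilting modules are tilting, and every tilting module is a direct sum of modules $T(\xi)$. There is an embedding $\Delta(\xi)\subset T(\xi)$ whose cokernel is filtered by modules $\Delta(\xi')$ with $\xi'<\xi$. The module $T(\xi)$ is $G_r$-injective if and only if $\xi\in(p^r-1)\rho+X^+$ (II.E.1–8).

**(F7)** Let $\tau$ be the Chevalley anti-automorphism of $G$, which is the identity on $T$. Let ${}^\tau Y$ be the dual space of $Y$ with the action twisted by $\tau$. Then ${}^\tau Y\cong Y$ if $Y$ is a simple $G$-module, a tilting module or an injective $G_rT$-module (II.2.12, II.E.6, II.11.5).

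We record one consequence. For $\nu,\sigma\in X^+$,
$$T((p^r-1)\rho+\nu)\otimes T(\sigma)^{(r)}\ \text{ is tilting.}\tag{1}$$
Indeed, it is a summand of $T(\nu)\otimes(\mathrm{St}_r\otimes T(\sigma)^{(r)})$, which is tilting by (F5) and (F6).

## 3. Lifting invariants

All algebras in this section are finite-dimensional over $k$. The first lemma is an infinitesimal form of a familiar fact about quivers: the trace along an oriented cycle prevents a representation space from having a dense orbit.

**Lemma 1.** *Let $A$ be a semisimple algebra with primitive central idempotents $e_i$. Let $H$ be an $A$-bimodule such that $e_iHe_j\ne0$ implies $e_jHe_i\ne0$. If there is a surjective $k$-linear derivation $d:A\to H$, then $H=0$.*

*Proof.* Write $A=\prod_i\operatorname{End}(U_i)\subset\operatorname{End}(U)$, where $U=\bigoplus_i U_i$. Every $A$-bimodule is a direct sum of copies of the simple bimodules $e_i\operatorname{End}(U)e_j$. Suppose $e_iHe_j\neq0$, where possibly $i=j$. Passing to a quotient, we may assume that
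$$H=e_i\operatorname{End}(U)e_j+e_j\operatorname{End}(U)e_i\subset\operatorname{End}(U).$$
The trace form $(x,y)\mapsto\operatorname{tr}(xy)$ is nondegenerate on this subspace.

Derivations of a product of matrix algebras are inner, so $d(a)=ac-ca$ for some $c\in H$. For all $a\in A$,
$$\operatorname{tr}(d(a)c)=\operatorname{tr}(ac^2)-\operatorname{tr}(cac)=0 .$$
Since $d$ is onto, $c=0$. Hence $H=d(A)=0$, a contradiction. ∎

**Proposition 2.** *Let a linear algebraic group $\Gamma$ act rationally by automorphisms on an algebra $E$ with radical $J$. Put $A=(E/J)^\Gamma$. Assume that:*

1. *$A$ is semisimple;*
2. *$H^1(\Gamma,E)=0$, and $H^2(\Gamma,J^n)=0$ for all $n\ge1$;*
3. *there are a $k$-linear anti-automorphism $\dagger$ of $E$ and an automorphism $\theta$ of $\Gamma$ such that $(g\cdot x)^\dagger=\theta(g)\cdot x^\dagger$, and the induced anti-automorphism of $A$ fixes every central idempotent.*

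*Then $E^\Gamma\to A$ is surjective.*

*Proof.* Put $A_n=(E/J^n)^\Gamma$, and write $x\mapsto\bar x$ for the map $A_n\to A$. Since $J$ is nilpotent, it suffices to show that this map is onto for all $n$. This is clear for $n=1$. Assume it for $n$, and let $R$ be the kernel of $A_n\to A$.

Put $I=J^n/J^{n+1}$. Hypothesis 2 gives $H^1(\Gamma,E/J^{n+1})=0$, so we have an exact sequence
$$A_{n+1}\longrightarrow A_n\xrightarrow{\ \delta\ }H^1(\Gamma,I)\longrightarrow0 .$$
Here $\delta(x)$ is the class of the cocycle $g\mapsto g\cdot\tilde x-\tilde x$, where $\tilde x\in E/J^{n+1}$ lifts $x$.

The space $I$ is an $E/J$-bimodule, and multiplication by elements of $A$ commutes with $\Gamma$. So $H^1(\Gamma,I)$ is an $A$-bimodule, and the cocycle formula gives
$$\delta(xy)=\delta(x)\bar y+\bar x\,\delta(y).$$
For $y\in R$ this yields $\bar x\,\delta(y)=\delta(xy)$ and $\delta(y)\bar x=\delta(yx)$. Since $A_n\to A$ is onto, $\delta(R)$ is a sub-bimodule. Thus $\delta$ induces a surjective derivation
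$$A=A_n/R\longrightarrow H:=H^1(\Gamma,I)/\delta(R).$$

The map $\dagger$ preserves the powers of $J$, so it acts on $I$, $A_n$ and $R$. It also acts bijectively on $H^1(\Gamma,I)$, sending a cocycle $c$ to the cocycle $g\mapsto c(\theta^{-1}(g))^\dagger$. From the definitions,
$$\delta(x)^\dagger=\delta(x^\dagger),\qquad (acb)^\dagger=b^\dagger c^\dagger a^\dagger\quad(a,b\in A).$$
So $\dagger$ induces a bijection of $H$. By hypothesis 3, it maps $e_iHe_j$ onto $e_jHe_i$. Lemma 1 now gives $H=0$.

Hence for every $x\in A_n$ there is $y\in R$ with $\delta(x-y)=0$. Then $x-y$ lifts to $A_{n+1}$, and its image in $A$ is $\bar x$. So $A_{n+1}\to A$ is onto. ∎

## 4. Weight estimates

From now on assume $p\ge2h-4$. Let $\alpha_0$ be the highest short root, so that $\alpha_0^\vee$ is the highest coroot. For a weight $\nu$ put $|\nu|=\langle\nu,\alpha_0^\vee\rangle$. This function is linear and order-preserving, and it satisfies $|w_0\nu|=-|\nu|$ and $|\rho|=h-1$.

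For a $G$-module $Y$, let $|Y|$ be the maximum of $|\nu|$ over the weights $\nu$ of $Y$. For the zero module this is $-\infty$. We have $|Y\otimes Z|=|Y|+|Z|$ and $|Y^*|=|Y|$, and passing to a subquotient does not increase $|Y|$. Put
$$N=|\mathrm{St}_1|=(p-1)(h-1).$$
Then $0\le|\mu|\le N$ for all $\mu\in X_1$.

**Lemma 3.** *Let $V$ be a $G$-module on which $G_1$ acts trivially.*

* **(i)** *If $|V|\le N+1$, then $V^{(-1)}$ is a direct sum of simple tilting modules.*
* **(ii)** *If $|V|\le2N$, then $H^2(G/G_1,V)=0$.*

*Proof.* (i) Let $L(\gamma)$ be a composition factor of $V^{(-1)}$. Then
$$p|\gamma|\le N+1=p(h-1)-(h-2).$$
If $h\le3$, this gives $|\gamma|\le1$, so $\gamma$ is zero or minuscule. If $h\ge4$, it gives $|\gamma|\le h-2$. In that case $2h-4$ is not prime, so $|\gamma+\rho|\le2h-3\le p$. In both cases $L(\gamma)=\Delta(\gamma)=\nabla(\gamma)$ by (F2). By (F1), there are no nonsplit extensions between such modules.

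(ii) Let $S$ be the set of $\gamma\in X^+$ such that $p|\gamma|\le2N$ and $L(\gamma)$ lies in the block of $k$. We claim that *$S$ has at most one nonzero element.*

If $p=2h-4$, then $p=2$ and $G=SL_3$. Elements of $S$ lie in $\mathbb Z\Phi$ and satisfy $|\gamma|\le2$, so $S\subset\{0,\rho\}$.

Otherwise $2(h-1)\le p+1$. Each $\gamma\in S$ then satisfies $p|\gamma|\le p^2-1$, so $|\gamma|\le p-1$ and
$$|\rho|+|\gamma+\rho|\le2p.\tag{2}$$
By (F2), we can write $\rho-w(\gamma+\rho)=p\eta$ with $w\in W$ and $\eta\in\mathbb Z\Phi$. Since $\gamma+\rho$ is dominant, $\eta$ determines $\gamma$. So it suffices to show that $\eta\in\{0,\alpha_0\}$. For every root $\beta$,
$$p\langle\eta,\beta^\vee\rangle\le\langle\rho,\beta^\vee\rangle+|\gamma+\rho|\le2p,$$
and the second inequality is strict for $\beta\ne\alpha_0$. Thus $\langle\eta,\alpha_0^\vee\rangle\le2$, and $\langle\eta,\beta^\vee\rangle\le1$ for all other roots $\beta$.

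Every nonzero $\zeta\in\mathbb Z\Phi$ has $\langle\zeta,\beta^\vee\rangle\ge2$ for some root $\beta$. To see this, write $\zeta$ as a sum of as few roots as possible. No two summands have negative inner product, since their sum would be a root or zero. So any summand serves as $\beta$.

Hence, if $\eta\ne0$, then $\langle\eta,\alpha_0^\vee\rangle=2$, and so $\eta-\alpha_0=\frac12(\eta+s_{\alpha_0}\eta)$. The roots $\beta$ and $s_{\alpha_0}\beta$ cannot both equal $\alpha_0$. Therefore $\langle\eta-\alpha_0,\beta^\vee\rangle\le\frac32$ for every root $\beta$, which forces $\eta=\alpha_0$. This proves the claim.

It remains to show that $H^2(G,L(\gamma))=0$ for each composition factor $L(\gamma)$ of $V^{(-1)}$. This is clear if $\gamma\notin S$. If $\gamma\in S$, the composition factors of $\nabla(\gamma)/L(\gamma)$ have highest weights in $S$ that are smaller than $\gamma$. By the claim, they are all trivial. So (F1) gives
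$$H^2(G,L(\gamma))\cong H^1(G,\nabla(\gamma)/L(\gamma))=0.\qquad∎$$

For $\lambda\in X_1$ put $M_\lambda=T(2(p-1)\rho+w_0\lambda)$. This module is $G_1$-injective, and $|M_\lambda|=2N-|\lambda|$.

**Lemma 4.** *For every $G$-module $Y$, both $|\operatorname{Hom}_{G_1}(M_\lambda,Y)|$ and $|\operatorname{Hom}_{G_1}(Y,M_\lambda)|$ are at most $|Y|-|\lambda|$.*

*Proof.* By (F6), $M_\lambda$ is a summand of $\mathrm{St}_1\otimes Z$, where $Z=T((p-1)\rho+w_0\lambda)$ and $|Z|=N-|\lambda|$. As $\mathrm{St}_1$ is self-dual, each of the two Hom modules is a summand of $\operatorname{Hom}_{G_1}(\mathrm{St}_1,Y')$, with $Y'=Z^*\otimes Y$ or $Y'=Z\otimes Y^*$. By (F3), $\mathrm{St}_1\otimes\operatorname{Hom}_{G_1}(\mathrm{St}_1,Y')$ embeds in $Y'$. Hence
$$|\operatorname{Hom}_{G_1}(\mathrm{St}_1,Y')|\le|Y'|-N=|Y|-|\lambda|.\qquad∎$$

## 5. Proof of the theorem

### Part (a) for $r=1$

Fix $\lambda\in X_1$, and put
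$$M=M_\lambda,\qquad\Sigma=\operatorname{soc}_{G_1}M,\qquad E=\operatorname{End}_{G_1}(M),\qquad\Gamma=G/G_1 .$$
The group $\Gamma$ acts on $E$ by conjugation. Restriction $E\to\operatorname{End}_{G_1}(\Sigma)$ is onto, because $M$ is $G_1$-injective. The target is semisimple, and an endomorphism that kills the socle is nilpotent by Fitting's lemma. So the kernel is the radical $J$ of $E$, and
$$A:=(E/J)^\Gamma=\operatorname{End}_G(\Sigma).$$
We check the three hypotheses of Proposition 2.

*Hypothesis 1.* For $\mu\in X_1$, Lemma 4 gives $|\operatorname{Hom}_{G_1}(L(\mu),M)|\le N$. By Lemma 3(i) and (F3), $\Sigma$ is a semisimple $G$-module. Hence $A$ is semisimple.

*Hypothesis 2.* Inflation embeds $H^1(\Gamma,E)$ in $\operatorname{Ext}^1_G(M,M)$, which is zero by (F1). Lemma 4 gives $|E|\le2N$, so $H^2(\Gamma,J^n)=0$ by Lemma 3(ii).

*Hypothesis 3.* By (F7), $M$ has a nondegenerate bilinear form with $(gu,v)=(u,\tau(g)v)$. Define $x^\dagger$ by $(xu,v)=(u,x^\dagger v)$. Since $\tau(G_1)=G_1$, this is an anti-automorphism of $E$. It satisfies $(g\cdot x)^\dagger=\theta(g)\cdot x^\dagger$ for $\theta(g)=\tau(g)^{-1}$.

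Let $e$ be a central idempotent of $A$. Since $T$ is a torus, the map $E^T\to(E/J)^T$ is onto, and its kernel is nilpotent. So $e$ lifts to an idempotent $f\in E^T=\operatorname{End}_{G_1T}(M)$. The form pairs the injective $G_1T$-modules $fM$ and $f^\dagger M$ perfectly. By (F7),
$$fM\cong{}^\tau(f^\dagger M)\cong f^\dagger M .$$
Their socles $e\Sigma$ and $e^\dagger\Sigma$ therefore have the same character. Each is a sum of isotypic components of the semisimple $G$-module $\Sigma$, so they are equal. Thus $e^\dagger=e$.

By Proposition 2, the semisimple algebra $A$ is a quotient of $E^\Gamma=\operatorname{End}_G(M)$. The latter is local, since $M$ is indecomposable. Hence $A=k$, and $\Sigma$ is a simple $G$-module.

Write $\Sigma=L(\mu)\otimes L(\gamma)^{(1)}$ with $\mu\in X_1$ and $\gamma\in X^+$. Over $G_1T$, the module $M$ is the injective hull of $\Sigma$, so $M\cong\widehat Q_1(\mu)\otimes L(\gamma)^{(1)}$. Comparing highest weights gives $w_0\lambda=w_0\mu+p\gamma$. As $\lambda$ and $\mu$ are restricted, $\mu=\lambda$ and $\gamma=0$. Thus $\Sigma=L(\lambda)$ and $M\cong\widehat Q_1(\lambda)$.

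### Parts (a) and (b) for all $r$

We use induction on $r$. For $r>1$, write $\lambda=\lambda_0+p\lambda'$ with $\lambda_0\in X_1$ and $\lambda'\in X_{r-1}$. Put
$$M'=T(2(p^{r-1}-1)\rho+w_0\lambda'),\qquad M=M_{\lambda_0}\otimes M'^{(1)} .$$
By (1), $M$ is tilting, with highest weight $2(p^r-1)\rho+w_0\lambda$. For $\mu=\mu_0+p\mu'\in X_r$, decomposed in the same way,
$$\operatorname{Hom}_{G_r}(L(\mu),M)\cong\operatorname{Hom}_{G_r/G_1}\big(L(\mu')^{(1)},\ \operatorname{Hom}_{G_1}(L(\mu_0),M_{\lambda_0})\otimes M'^{(1)}\big).$$
By the case $r=1$ and induction, this is $k$ for $\mu=\lambda$ and zero otherwise. So $\operatorname{soc}_{G_r}M=L(\lambda)$. In particular $M$ is indecomposable, so $M\cong T(2(p^r-1)\rho+w_0\lambda)$. It is $G_r$-injective by (F6), and hence restricts to $\widehat Q_r(\lambda)$ by (F4). This proves (a). Restricting to $G_r$ gives (b).

### Part (c)

Let $\lambda\in X_r$ and $Y=\mathrm{St}_r\otimes L(\lambda)$. We first show that
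$$\operatorname{Ext}^i_G(T(\xi),Y)\cong\operatorname{Ext}^i_G(\mathrm{St}_r\otimes T(\xi),L(\lambda))=0\qquad(\xi\in X^+,\ i>0).\tag{3}$$
The module $\mathrm{St}_r\otimes T(\xi)$ is tilting and $G_r$-injective. By (F6), its indecomposable summands have the form $T((p^r-1)\rho+\nu+p^r\sigma)$ with $\nu\in X_r$ and $\sigma\in X^+$. By (1), such a module is a summand of $P\otimes T(\sigma)^{(r)}$, where $P=T((p^r-1)\rho+\nu)$.

By (a), $P$ is an indecomposable projective $G_r$-module. So the $G$-module $\operatorname{Hom}_{G_r}(P,L(\lambda))$ is $0$ or $k$, and the spectral sequence for $G_r\trianglelefteq G$ collapses. For $i>0$, (F1) then gives
$$\operatorname{Ext}^i_G\big(P\otimes T(\sigma)^{(r)},L(\lambda)\big)\cong\operatorname{Ext}^i_G\big(T(\sigma),\operatorname{Hom}_{G_r}(P,L(\lambda))^{(-r)}\big)=0.$$
This proves (3).

We finish as in Ringel [15], using the exact sequence
$$\operatorname{Ext}^i_G(T(\xi),Y)\to\operatorname{Ext}^i_G(\Delta(\xi),Y)\to\operatorname{Ext}^{i+1}_G(T(\xi)/\Delta(\xi),Y).$$
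By (3), (F6) and induction on $\xi$, the middle term vanishes for all $i>0$. So $Y$ has a good filtration by (F1). Since ${}^\tau Y\cong Y$, it is tilting.

### Part (d)

Put $V=\operatorname{Ext}^1_{G_1}(L(\lambda),L(\mu))$. We have shown that $L(\mu)$ is a $G$-submodule of $M_\mu$. Dually, $L(\lambda)$ is a quotient of $M_\lambda$. Since $M_\mu$ is $G_1$-injective, $V$ is a quotient of
$$\operatorname{Hom}_{G_1}(L(\lambda),M_\mu/L(\mu))\subset\operatorname{Hom}_{G_1}(M_\lambda,M_\mu/L(\mu)).$$
Lemma 4 gives
$$|V|\le2N-|\lambda|-|\mu|.$$

On the other hand, $V=H^1(G_1,Z)$ with $Z=L(\lambda)^*\otimes L(\mu)$. An extension of $G_1$-modules splits if it splits over $\mathfrak g=\operatorname{Lie}G$. So the natural $G$-equivariant map $H^1(G_1,Z)\to H^1(\mathfrak g,Z)$ is injective, and $V$ is a subquotient of $\mathfrak g^*\otimes Z$. Cartan integers are at most $3$, so $|\mathfrak g^*|\le3$ and
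$$|V|\le3+|\lambda|+|\mu|.$$

Adding the two bounds gives $2|V|\le2N+3$, and hence $|V|\le N+1$. By Lemma 3(i), $V^{(-1)}$ is tilting and semisimple. This completes the proof of the theorem. ∎
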